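\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Eq}{\mathcal{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\corank}{corank}

\begin{document}
\title[Trace formula and rank of planar webs]{Short proofs of the trace formula and of the determination of the rank for planar webs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53A60}
\keywords{Web geometry, abelian relations, connections, Blaschke curvature}

\begin{abstract}
We give short proofs of the two main theorems of Ripoll's paper on the connection $(E,\nabla)$ of a planar $d$-web. The trace formula is obtained by exchanging two foliations, without computing any coefficient of the connection. The theorem of determination of the rank says that the abelian relations generate the kernel of an explicit square matrix. We prove it for every $d$ with a modified matrix. A modification is necessary: we exhibit a $4$-web of rank $0$ for which the original matrix is singular.
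\end{abstract}
\maketitle

\section{Introduction}

Let $\ol=\C\{x,y\}$. Away from its singular locus, a differential equation
$$F(x,y,y')=a_0\,(y')^d+a_1\,(y')^{d-1}+\cdots+a_d=0,\qquad a_i\in\ol,$$
defines $d$ pairwise transverse foliations $F_i=\mathrm{const}$, that is, a planar $d$-web $\W(d)$. The identities $\sum_i g_i(F_i)\,dF_i=0$ are its abelian relations. They form a vector space whose dimension, the rank $\rk\W(d)$, is at most $\pi_d=\frac12(d-1)(d-2)$.

For $d=3$ the rank is decided by the Blaschke curvature \cite{BB}. For arbitrary $d$, Pantazi \cite{Pa} found conditions for maximal rank, and H\'enaut \cite{H} built a connection $(E,\nabla)$ of rank $\pi_d$ whose horizontal sections are the abelian relations. Ripoll \cite{R3}, following his note \cite{R1}, states two general theorems about this connection. The \emph{trace formula} \cite[Theorems 6.1 and 6.3]{R3} expresses the trace of the curvature through the extracted $3$-webs. The \emph{determination of the rank} \cite[Theorem 7.1]{R3} expresses the rank as the corank of an explicit square matrix of order $\pi_d$.

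This paper treats both. Section \ref{ot} writes the connection in terms of the $F_i$. We take from \cite{H} only its definition, and we use no result of \cite{R3}.

The trace formula (Theorem \ref{trace}) comes next. The simplest complete proof we know of is Dufour's \cite{D}, an induction on $d$ whose inductive step is a long explicit calculation. We keep his first reduction and remove the calculation. The difference between the two sides, taken at the level of connection forms, is a multiple of $dF_d$. It is also unchanged when $F_{d-1}$ and $F_d$ are exchanged. Therefore it is zero.

We then turn to the rank. \emph{With the matrix constructed in \cite{R3}, which uses the derivatives of the curvature up to order $d-3$, the theorem of determination of the rank is false.} We prove its statement in full with another explicit matrix, which uses the derivatives up to order $\pi_d-1$ (Theorem \ref{rk}). We also show that the original matrix gives the right answer whenever $\rk\W(d)\geq\pi_{d-1}$. The last section contains the counterexample.

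\section{Objects and tools}\label{ot}

Throughout, $d\geq3$ and the web is non singular at the origin. Thus $F=a_0\prod_i(p-p_i)$, where $a_0\in\ol^*$ and the $p_i(0)$ are distinct. We fix first integrals $F_1,\dots,F_d\in\ol$ with $dF_i(0)\neq0$, and put
$$X_i=\partial_x(F_i)\,\partial_y-\partial_y(F_i)\,\partial_x,\qquad [i,j]=dF_j(X_i).$$
Then $[i,i]=0$, and $[i,j]$ is a unit of $\ol$ for $i\neq j$.

If $d=3$, there are forms $\omega_i\in\ol^*dF_i$ with $\omega_1+\omega_2+\omega_3=0$, and a $1$-form $\eta$ with $d\omega_i=\eta\wedge\omega_i$ for all $i$. The \emph{Blaschke curvature} of the web is $d\eta$.

Recall that the Spencer operator on jets of functions is given in coordinates $(u,v)$ by
$$(D\xi)_{\mu\nu}=d\xi_{\mu\nu}-\xi_{\mu+1,\nu}\,du-\xi_{\mu,\nu+1}\,dv.$$
It does not depend on the coordinates, and it commutes with the maps that linear differential operators induce on jets.

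\begin{defn}[H\'enaut \cite{H}]\label{def}
For $b=(b_3,\dots,b_d)\in\ol^{d-2}$, consider on the surface $F(x,y,p)=0$ the form
$$\omega=r\,\frac{dy-p\,dx}{\partial_pF},\qquad r=b_3p^{d-3}+\cdots+b_d.$$
Let $R_j$ be the space of $(j+1)$-jets of $b$ for which the $j$-jet of $d\omega$ vanishes, with $R_{-1}=\ol^{d-2}$. Put $E=R_{d-3}$. The connection $\nabla$ is $D:E\to\Omega^1\otimes R_{d-4}$ followed by the inverse of the projection $E\to R_{d-4}$. (We check below that this projection is an isomorphism.)
\end{defn}

We rewrite this with the first integrals. On the sheet $p=p_i$ we have $\omega=f_i\,(dy-p_i\,dx)=g_i\,dF_i$, where $r/F=\sum_i f_i/(p-p_i)$. The condition $\deg r\leq d-3$ amounts to $\sum f_i=\sum p_if_i=0$. Hence $b\mapsto(g_i)$ is an $\ol$-linear isomorphism onto the module of those $g\in\ol^d$ with $\sum g_i\,dF_i=0$. The equation $d\omega=0$ becomes $dg_i\wedge dF_i=0$ for all $i$.

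In coordinates $(F_i,v)$, the $j$-jet of $dg_i\wedge dF_i$ vanishes exactly when the $(j+1)$-jet of $g_i$ is that of a function of $F_i$ alone. Such a jet is described by its derivatives $z_i^0,\dots,z_i^{j+1}$ with respect to $F_i$. It remains to express that the $(j+1)$-jet of $\sum g_i\,dF_i$ vanishes. If $G_i$ is a primitive of $g_i$, this means that the partial derivatives of order $l+1$ of $\sum G_i(F_i)$ vanish for $0\leq l\leq j+1$. By the chain rule, these conditions are equations between symmetric $(l+1)$-forms:
\begin{equation}\tag{$\Eq_l$}
\sum_{i=1}^d\Big(z_i^l\,(dF_i)^{l+1}+\sum_{m<l}z_i^m\,C_{l,m}(F_i)\Big)=0 .
\end{equation}
The form $C_{l,m}(F_i)$ has coefficients in $\ol$ and depends only on $F_i$. Its value will never be needed. So $E$ is defined by $\Eq_0,\dots,\Eq_{d-2}$, and $R_{d-4}$ by $\Eq_0,\dots,\Eq_{d-3}$.

For $l\leq d-2$, the powers $(dF_1)^{l+1},\dots,(dF_{l+2})^{l+1}$ are a basis of the symmetric $(l+1)$-forms. Indeed, their number is the rank of that module, and evaluation on $(X_j)_{j\leq l+2,\,j\neq i}$ sends the $i$-th power to a unit and the others to $0$. Therefore $\Eq_l$ can be solved uniquely for $z_1^l,\dots,z_{l+2}^l$, and it imposes nothing else. In particular $E\to R_{d-4}$ is an isomorphism.

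We regard the $z_i^l$ as elements of the dual module $E^\vee$, and we also write $\nabla$ for the dual connection.

\begin{prop}\label{basic}
\begin{enumerate}
\item The $\pi_d$ elements of $\B=\{z_i^l:\ 0\leq l\leq i-3,\ 3\le i\leq d\}$ form a basis of $E^\vee$, and
\begin{equation}\label{nab}
\nabla z_i^l=dF_i\otimes z_i^{l+1}\qquad(1\leq i\leq d,\ \ 0\leq l\leq d-3).
\end{equation}
\item $\Ker\nabla\subset E$ is isomorphic to the space of abelian relations.
\item There are $k\in E^\vee$ and a basis vector $e$ of $E$ such that $[\nabla_x,\nabla_y]s=k(s)\,e$ for all $s\in E$.
\item If $d=3$, the curvature of $\nabla$ is the Blaschke curvature.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The elements of $\B$ are the unknowns left free by the equations. In coordinates $(F_i,v)$ the Spencer operator gives $z_i^l(\nabla s)=d(z_i^l(s))-z_i^{l+1}(s)\,dF_i$, which is \eqref{nab}.

(2) By \eqref{nab}, $s$ is horizontal if and only if there are functions $g_i$ of one variable with $z_i^l(s)=g_i^{(l)}(F_i)$ for all $i$ and all $l\leq d-2$. Then $\Eq_0$ says that $(g_i)$ is an abelian relation. Conversely, the derivatives of an abelian relation satisfy every $\Eq_l$.

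(3) For $l\leq d-4$, applying \eqref{nab} twice gives $\nabla^2z_i^l=0$. So the curvature kills every element of $\B$ except possibly $z_d^{d-3}$. Take for $e$ the corresponding vector of the dual basis.

(4) Write $\nabla e=\eta\otimes e$ and $\omega_i=z_i^0(e)\,dF_i$. We have $\sum\omega_i=0$ by $\Eq_0$, and $\omega_3=dF_3$, so each $z_i^0(e)$ is a unit. By \eqref{nab}, $d(z_i^0(e))=z_i^0(e)\,\eta+z_i^1(e)\,dF_i$. Hence $d\omega_i=\eta\wedge\omega_i$.
\end{proof}

\section{The trace formula}

The connection $(E,\nabla)$ does not depend on the order of the foliations, but the basis $\B$ does. Let $\gamma$ be the connection matrix in the basis of $E$ dual to $\B$, let $K=d\gamma+\gamma\wedge\gamma$, and put
$$\theta(F_1,\dots,F_d)=\tr\gamma,\qquad \theta(F_1,F_2)=0 .$$
Thus $\tr K=d\theta$. If $\Omega$ is the exterior product of the elements of $\B$, then $\nabla\Omega=-\theta\otimes\Omega$.

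\begin{theo}[Trace formula]\label{trace}
For every non singular planar $d$-web,
\begin{equation}\label{tf}
\theta(F_1,\dots,F_d)=\sum_{i<j<m}\theta(F_i,F_j,F_m).
\end{equation}
Consequently, $\tr K$ is the sum of the Blaschke curvatures of the $\binom d3$ extracted $3$-webs.
\end{theo}

The formula for $\tr K$ has its origin in the work of Mihaileanu \cite{Mih}. It was proved for $d=4,5,6$ in the theses of Pirio \cite{P} and Ripoll \cite{R2}. The argument of \cite{R3} for all $d$ rests on two computations which are not written out there. (That paper also announces a proof by H\'enaut, Ripoll and Robert, which we have not seen.)

The basis $\B$, the induction on $d$ and Lemma \ref{last} below are taken from Dufour \cite[\S\S2, 3, 5]{D}. He then evaluates the coefficient $c_d$ of that lemma. For this he determines the forms $C_{l,l-1}$ by recursion, inverts Vandermonde matrices and verifies three identities between symmetric functions \cite[\S\S4, 6--11]{D}. Lemma \ref{swap} replaces all of this.

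\subsection{Removing and exchanging foliations}

\begin{lem}\label{last}
$\theta(F_1,\dots,F_d)\equiv\theta(F_1,\dots,F_{d-1})$ modulo $\ol\,dF_d$.
\end{lem}

\begin{proof}
If $l<i-3$, then $z_i^{l+1}$ is another element of $\B$, so by \eqref{nab} the element $z_i^l$ contributes nothing to the trace. Hence
$$\theta(F_1,\dots,F_d)=-\sum_{i=3}^dc_i\,dF_i,$$
where $c_i$ is the coefficient of $z_i^{i-3}$ in the expansion of $z_i^{i-2}$ in the basis $\B$.

Let $i<d$. This expansion is found by solving $\Eq_0,\dots,\Eq_{i-2}$. All the $z_d^l$ occurring in these equations have $l\leq d-3$, so they belong to $\B$. Setting them equal to zero does not change $c_i$, and it turns the equations into those of the web $(F_1,\dots,F_{d-1})$. So $c_i$ is the same for the two webs.
\end{proof}

\begin{lem}\label{swap}
Exchanging $F_{d-1}$ and $F_d$ adds to $\theta(F_1,\dots,F_d)$ the form
$$-\sum_{i=1}^{d-2}d\log\frac{[i,d]}{[i,d-1]}\,.$$
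\end{lem}

\begin{proof}
The exchange modifies the set $\B$ in one element only: $z_d^{d-3}$ is replaced by $z_{d-1}^{d-3}$. Evaluating $\Eq_{d-3}$ on $(X_1,\dots,X_{d-2})$ gives
$$z_{d-1}^{d-3}\prod_{i=1}^{d-2}[i,d-1]+z_d^{d-3}\prod_{i=1}^{d-2}[i,d]\equiv0$$
modulo the $z_j^m$ with $m<d-3$. These are combinations of elements of $\B$ of upper index less than $d-3$. So $\Omega$ is multiplied by $\pm\prod_{i\leq d-2}[i,d]/[i,d-1]$, and the lemma follows from $\nabla\Omega=-\theta\otimes\Omega$.
\end{proof}

\subsection{Proof of the trace formula}

Let $\delta(F_1,\dots,F_d)$ be the left side of \eqref{tf} minus the right side. It is zero for $d=3$. Let $d\geq4$, and assume that $\delta$ vanishes for all ordered $(d-1)$-webs.

Lemma \ref{last}, applied to the web and to each $3$-web $(F_i,F_j,F_d)$, gives
$$\delta(F_1,\dots,F_d)\equiv\delta(F_1,\dots,F_{d-1})=0\quad\text{modulo }\ol\,dF_d .$$

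Now exchange $F_{d-1}$ and $F_d$. On the right side of \eqref{tf}, only the terms $\theta(F_i,F_{d-1},F_d)$ change. By Lemma \ref{swap} for $3$-webs, the $i$-th of them changes by $-d\log([i,d]/[i,d-1])$. By the same lemma, the left side changes by the sum of these forms. So $\delta$ does not change.

The congruence above, applied to the new order, shows that $\delta$ is also a multiple of $dF_{d-1}$. Since $dF_{d-1}\wedge dF_d\neq0$, we get $\delta=0$. This proves \eqref{tf}. The statement about $\tr K$ follows by applying $d$ and Proposition \ref{basic}(4). \qed

\begin{cor}
Let $(L_{ijm},\nabla_{ijm})$ be the line bundle with connection of the extracted web $(F_i,F_j,F_m)$. Then
$$(\det E,\det\nabla)\simeq\bigotimes_{i<j<m}(L_{ijm},\nabla_{ijm}).$$
\end{cor}

\begin{proof}
In the bases chosen above, the two connection forms are the two sides of \eqref{tf}.
\end{proof}

\section{Determination of the rank}

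\subsection{The main result}

Choose any basis of $E$. Write $\nabla=d+\gamma_x\,dx+\gamma_y\,dy$, and identify $E$ with columns and $E^\vee$ with rows. On rows, $\nabla_x\varphi=\partial_x\varphi-\varphi\gamma_x$ and $\nabla_y\varphi=\partial_y\varphi-\varphi\gamma_y$. Let $k$ be the curvature row of Proposition \ref{basic}(3), and let $A$ be the matrix with rows
$$\nabla_x^\mu\nabla_y^\nu k,\qquad \mu+\nu\leq\pi_d-1 .$$
Let $A^\dagger$ be obtained by transposing $A$ and conjugating the Taylor coefficients of its entries. Its entries are again in $\ol$. We define the square matrix of order $\pi_d$
$$(k_{m\ell})=A^\dagger A .$$
Coranks are taken over the field of fractions $\mathbb K$ of $\ol$.

\begin{theo}[Determination of the rank]\label{rk}
For every non singular planar $d$-web, the kernel $\overline K$ of the endomorphism $(k_{m\ell})$ of $\ol^{\pi_d}$ is a vector subbundle of $E$, and
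$$\overline K=\Ker A=\ol\otimes_\C\Ker\nabla .$$
In particular, $\rk\W(d)=\corank(k_{m\ell})=\corank A$.
\end{theo}

The idea of differentiating the curvature row, and that of integrating first along the $y$-axis and then in the $x$-direction, are Ripoll's. Differentiating until the conditions stabilize is a classical device, and it underlies the rank algorithm of Dufour and Lehmann \cite{DL}. The Taylor expansion in the last step is a variant of the usual proof that a coherent module with integrable connection is locally free (see \cite[\S8]{K}).

\begin{proof}
At a real point $(x,y)$, the matrix $A^\dagger$ is the Hermitian adjoint of $A$. So $A^\dagger As=0$ forces $As$ to vanish at the real points near the origin, hence identically. Thus $\overline K=\Ker A$.

\emph{The module $\overline K$ is stable under $\nabla$.} Let $V_j$ be the $\mathbb K$-span of the rows $\nabla_x^\mu\nabla_y^\nu k$ with $\mu+\nu\leq j$. On rows we have $[\nabla_x,\nabla_y]\varphi=-\varphi(e)\,k$. Moving $\nabla_y$ past $\nabla_x^\mu$ therefore only adds terms $\nabla_x^i(ck)$ with $c\in\ol$ and $i<\mu$. It follows that
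$$V_{j+1}=V_j+\nabla_xV_j+\nabla_yV_j .$$
So the $V_j$ increase strictly until they reach a space $V$ stable under $\nabla_x$ and $\nabla_y$. Either $k=0$ and $V=0$, or $\dim V_0=1$. In both cases
\begin{equation}\label{stab}
V_j=V\quad\text{for all }j\geq0\text{ with }j\geq\dim V-1 .
\end{equation}
In particular $V=V_{\pi_d-1}$, so $\overline K$ is the annihilator of $V$ in $E$. The identity
$$\partial_x(\varphi(s))=(\nabla_x\varphi)(s)+\varphi(\nabla_xs)$$
and its analogue in $y$ show that $\overline K$ is stable under $\nabla_x$ and $\nabla_y$. They also show that $\Ker\nabla\subset\overline K$, since a horizontal section satisfies $k(s)=0$.

\emph{The module $\overline K$ has a horizontal basis.} By Cauchy's theorem for linear differential equations, applied along the $y$-axis and then along the lines $y=\mathrm{const}$, there is a basis of $E$ in which $\gamma_x=0$ and $\gamma_y(0,y)=0$. In this basis, every $s\in E$ satisfies
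\begin{equation}\label{tay}
(\partial_y^\nu\partial_x^\mu s)(0)=(\nabla_y^\nu\nabla_x^\mu s)(0).
\end{equation}
Let $H=\{s(0):s\in\overline K\}\subset\C^{\pi_d}$. By \eqref{tay} and stability, all Taylor coefficients of an element of $\overline K$ lie in $H$. So $\overline K\subset\ol\otimes H$. Elements of $\overline K$ whose values at $0$ form a basis of $H$ are then a basis of $\ol\otimes H$, because their determinant is a unit. Hence $\overline K=\ol\otimes H$.

A constant section $h\in H$ thus satisfies $k(h)=0$, that is, $\partial_x(\gamma_yh)=0$. As $\gamma_yh$ vanishes for $x=0$, it vanishes identically, and $h$ is horizontal. Conversely, a horizontal section lies in $\overline K$ and is constant by \eqref{tay}. So $H=\Ker\nabla$, and Proposition \ref{basic}(2) gives the rank.
\end{proof}

\begin{cor}
A $d$-web has a non zero abelian relation if and only if $\det(k_{m\ell})=0$.
\end{cor}

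\subsection{The number of derivatives}

The square matrix of \cite[\S7.1]{R3}, which we denote by $A_0$, consists of the $\pi_d$ derivatives of $k$ of order at most $d-3$. Its rows span $V_{d-3}$.

\begin{prop}
We always have $\rk\W(d)\leq\corank A_0$. If $\rk\W(d)\geq\pi_{d-1}$, then $\Ker A_0=\ol\otimes_\C\Ker\nabla$, and equality holds.
\end{prop}

\begin{proof}
The inequality comes from $V_{d-3}\subset V$. If $\rk\W(d)\geq\pi_{d-1}$, then $\dim V\leq\pi_d-\pi_{d-1}=d-2$, and \eqref{stab} gives $V_{d-3}=V$.
\end{proof}

The proof in \cite{R3} asserts that, for a certain section $f$, all derivatives of $k(f)$ vanish at the origin. The hypothesis made there controls only those of order at most $d-3$. The next section shows that this gap cannot be filled.

\section{Example}

The following web has constant cross-ratio. For such webs, see Nakai \cite{N} and Dufour and Lehmann \cite{DL2}.

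\begin{prop}\label{cex}
Let $u=1+x+y$ and $\lambda^2=-44$. The $4$-web presented by
$$(y')^4-u^{4\lambda}=0$$
has rank $0$, whereas its matrix $A_0$ has corank $1$.
\end{prop}

\begin{proof}
Put $w=u^\lambda$, $P=b_3/w^2$ and $Q=b_4/w^2$. The four sheets are $p=tw$ with $t^4=1$. On them, the form of Definition \ref{def} satisfies
$$\frac4t\,\omega=\frac Qw\,dy+t\,(P\,dy-Q\,dx)-t^2\,Pw\,dx .$$
So $d\omega=0$ is equivalent to $\partial_x(Q/w)=\partial_xP+\partial_yQ=\partial_y(Pw)=0$.

Let $D_1=u\,\partial_x$, $D_2=u\,\partial_y$ and $T=D_1P$. Then $(P,Q,T)$ are linear coordinates on $R_0\simeq E$. The system gives the first two columns of the table
\begin{align*}
D_1P&=T, & D_1Q&=\lambda Q, & D_1T&=\lambda Q+(1+\lambda)T,\\
D_2P&=-\lambda P, & D_2Q&=-T, & D_2T&=\lambda P+(1-\lambda)T.
\end{align*}
The third column is the first prolongation. It is obtained by applying to $Q$ and to $P$ the identity
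\begin{equation}\label{com}
(D_1-1)D_2=(D_2-1)D_1 .
\end{equation}
When $D_1$ and $D_2$ are read as $u\nabla_x$ and $u\nabla_y$, the table is the connection on $E^\vee$, and the difference of the two sides of \eqref{com} is $u^2[\nabla_x,\nabla_y]$. This operator kills $P$ and $Q$. For $T$ the table gives
\begin{align*}
(D_1-1)D_2T&=\lambda\big(-P+(1-\lambda)Q+(2-\lambda)T\big),\\
(D_2-1)D_1T&=\lambda\big((1+\lambda)P-Q-(2+\lambda)T\big).
\end{align*}
Hence $k$ is a unit multiple of $\kappa=-(2+\lambda)P+(2-\lambda)Q+4T$.

The row space $V_1$ of $A_0$ is therefore spanned by $\kappa$, $D_1\kappa$ and $D_2\kappa$. In the basis $(P,Q,T)$ these are the rows of
$$\begin{pmatrix}
-(2+\lambda)&2-\lambda&4\\
0&\lambda(6-\lambda)&2+3\lambda\\
\lambda(6+\lambda)&0&2-3\lambda
\end{pmatrix}.$$
The determinant is $-2\lambda^2(\lambda^2+44)=0$, and the last two rows are independent. So $\corank A_0=1$.

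Now let the functions $(P,Q,T)$ be the coordinates of an abelian relation. They are annihilated by this matrix. Since $\lambda$ is not real, the last two rows show that $P$ and $Q$ are non zero constant multiples of $T$. The equations $D_1Q=\lambda Q$ and $D_2P=-\lambda P$ then give $D_1T=\lambda T$ and $D_2T=-\lambda T$. Applying \eqref{com} to the function $T$ yields
$$-\lambda(\lambda-1)\,T=-\lambda(\lambda+1)\,T .$$
Thus $T=0$, hence $P=Q=0$, and the rank is $0$.
\end{proof}

This web contradicts Theorem 7.1 and Corollary 7.2 of \cite{R3} when they are read with the matrix $A_0$. It also shows that, for $d=4$, the order $\pi_d-1=2$ in Theorem \ref{rk} cannot be lowered.

\begin{thebibliography}{D-L-2}
\bibitem[B-B]{BB} W. Blaschke and G. Bol, Geometrie der Gewebe, Springer, Berlin, 1938.
\bibitem[D]{D} J.-P. Dufour, La formule de la trace pour les tissus planaires, arXiv:1505.02184 (2015).
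\bibitem[D-L-1]{DL} J.-P. Dufour and D. Lehmann, Rank of ordinary webs in codimension one. An effective method, arXiv:1703.03725 (2017).
\bibitem[D-L-2]{DL2} J.-P. Dufour and D. Lehmann, Le rang des tissus de Nakai, arXiv:2204.10077 (2022).
\bibitem[H]{H} A. H\'enaut, On planar web geometry through abelian relations and connections, Ann. of Math. \textbf{159} (2004), 425--445.
\bibitem[K]{K} N. M. Katz, Nilpotent connections and the monodromy theorem: applications of a result of Turrittin, Publ. Math. IH\'ES \textbf{39} (1970), 175--232.
\bibitem[Mih]{Mih} N. Mihaileanu, Sur les tissus plans de premi\`ere esp\`ece, Bull. Math. Soc. Roum. Sci. \textbf{43} (1941), 23--26.
\bibitem[N]{N} I. Nakai, Curvature of curvilinear 4-webs and pencils of one forms: Variation on a theorem of Poincar\'e, Mayrhofer and Reidemeister, Comment. Math. Helv. \textbf{73} (1998), 177--205.
\bibitem[P]{P} L. Pirio, \'Equations fonctionnelles ab\'eliennes et g\'eom\'etrie des tissus, Th\`ese de doctorat, Universit\'e Paris VI, 2004.
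\bibitem[Pa]{Pa} A. Pantazi, Sur la d\'etermination du rang d'un tissu plan, C. R. Acad. Sci. Roumanie (1938), 108--111.
\bibitem[R1]{R1} O. Ripoll, D\'etermination du rang des tissus du plan et autres invariants g\'eom\'etriques, C. R. Acad. Sci. Paris, Ser. I \textbf{341} (2005), 247--252.
\bibitem[R2]{R2} O. Ripoll, G\'eom\'etrie des tissus du plan et \'equations diff\'erentielles, Th\`ese de doctorat, Universit\'e Bordeaux I, 2005.
\bibitem[R3]{R3} O. Ripoll, Properties of the connection associated with planar webs and applications, arXiv:math/0702321 (2007).
\end{thebibliography}
\end{document}
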